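# The parabolic Anderson model with voter catalysts: the dichotomy for all kernels, and the large-diffusion asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard, Mountford and Schöpfer determined, for symmetric voter kernels, when the annealed Lyapunov exponents of the parabolic Anderson model take their maximal value. We give a necessary and sufficient condition for every irreducible kernel, with no symmetry or moment assumption. We also settle three of their four open problems, and we prove the large-diffusion conjecture of Gärtner, den Hollander and Maillard, including its polaron term in dimension five.

## 1. Introduction

Let $p$ be the jump law of an irreducible random walk on $\mathbb Z^d$. In the voter model $\xi$, site $x$ copies site $x+z$ at rate $p(z)$. The initial law is Bernoulli with density $\rho\in(0,1)$. For $\kappa\ge0$ and $\gamma>0$, let
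$$\partial_tu=\kappa\Delta u+\gamma\xi u,\qquad u(\cdot,0)=1,$$
$$\lambda_m(\kappa)=\lim_{t\to\infty}\frac1{mt}\log \mathbb E\,u(0,t)^m\in[\rho\gamma,\gamma],\qquad m\in\mathbb N .$$
Write $p_t$ for the transition function of the rate-one $p$-walk, and set
$$\bar p(z)=\tfrac12(p(z)+p(-z)),\qquad \psi(\theta)=\sum_zp(z)(1-e^{i\theta\cdot z}),\qquad a=\operatorname{Re}\psi .$$
Irreducibility gives $a\ge c|\theta|^2$ on $[-\pi,\pi]^d$. With $d\theta$ the normalized Lebesgue measure on this cube, put
$$G=\int\frac{d\theta}{a},\qquad G^*=\int\frac{d\theta}{a^2},\qquad I(v)=\int\frac{d\theta}{|\psi(\theta)+iv\cdot\theta|^2}\quad(v\in\mathbb R^d).$$
Thus $\bar p$ is transient iff $G<\infty$, and strongly transient iff $G^*<\infty$.

### Previous results

Gärtner, den Hollander and Maillard [GHM, Theorems 1.3–1.5] proved that $\lambda_m$ exists, is unchanged if $\xi$ starts in its equilibrium of density $\rho$, and exceeds $\rho\gamma$. For centred kernels of finite variance in $d\le4$, they proved $\lambda_m\equiv\gamma$. They asked whether $\lambda_m<\gamma$ is equivalent to $G^*<\infty$.

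Maillard, Mountford and Schöpfer [MMS] proved this equivalence for symmetric $p$. They also proved $\lambda_m<\gamma$ for centred finite-variance kernels in $d\ge5$, and found one asymmetric kernel in $d=4$ for which the equivalence fails. They left four properties open in the strongly transient regime:

- **(P1)** $\lambda_m$ is continuous at $\kappa=0$.
- **(P2)** $\lambda_m(\kappa)\to\rho\gamma$ as $\kappa\to\infty$.
- **(P3)** $m\mapsto\lambda_m(\kappa)$ is strictly increasing for small $\kappa$.
- **(P4)** $\lambda_m$ is convex in $\kappa$.

For $d\ge5$, [GHM] proved (P1) and (P2), and proved (P3) for centred finite-variance kernels. I know of no later improvement of these results.

### New results

For $t\ge0$ define
$$K(x,t)=K(-x,-t)=\int_0^\infty\sum_yp_{r+t}(x+y)p_r(y)\,dr .$$
If $G=\infty$, then $K\equiv\infty$. Otherwise $K(x,t)=\int e^{-i\theta\cdot x-t\psi}(2a)^{-1}d\theta$. For a finite set $S\subset\mathbb Z^d\times[0,\infty)$, define
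$$\frac1{\operatorname{Cap}S}=\min\Big\{\sum_{z,z'\in S}K(z'-z)\mu(z)\mu(z'):\ \mu\text{ a probability on }S\Big\}.$$
The least capacity per unit time of a path of speed at most $\varepsilon\ge0$ is
$$\mathfrak c(\varepsilon)=\inf_{n\ge1}\ \inf_{\varphi}\ \frac1n\operatorname{Cap}\{(\lfloor\varphi_j\rfloor,j):0\le j<n\},$$
where $\varphi:[0,\infty)\to\mathbb R^d$ ranges over $\varepsilon$-Lipschitz paths. The function $\mathfrak c$ is nonincreasing and depends only on $p$.

**Theorem 1 (the dichotomy).** For every irreducible $p$ and all $m,\gamma,\rho$:

1. If $\kappa>0$, then $\lambda_m(\kappa)<\gamma$ if and only if $\mathfrak c(\varepsilon)>0$ for some $\varepsilon>0$.
2. The conditions $\lambda_m(0)<\gamma$, $\ \mathfrak c(0)>0$ and $I(0)<\infty$ are equivalent.

**Theorem 2 (explicit cases).**

1. If $G^*<\infty$, in particular for every kernel in $d\ge5$, then $\lambda_m(\kappa)<\gamma$ for all $\kappa\ge0$. If $I(0)=\infty$, then $\lambda_m\equiv\gamma$.
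2. Suppose $p$ has a finite nonzero mean. If $d\ge4$, then $\lambda_m(\kappa)<\gamma$ for all $\kappa\ge0$. If $p$ also has finite variance, then $\lambda_m\equiv\gamma$ for $d\le3$, while $\gamma-C/\kappa\le\lambda_m(\kappa)<\gamma$ for $d=4$.
3. There is a centred kernel on $\mathbb Z^4$ with $\lambda_m(0)<\gamma$ and $\lambda_m(\kappa)=\gamma$ for every $\kappa>0$.

By part 1, the equivalence proposed in [GHM] holds whenever $|\operatorname{Im}\psi|\le Ca$. This includes all symmetric kernels and all centred finite-variance kernels. Parts 1 and 2 therefore contain all four theorems of [MMS], and they classify all finite-variance kernels. Part 3 shows that the two criteria in Theorem 1 really differ.

**Theorem 3.** If $G^*<\infty$, then (P1), (P2) and (P3) hold.

Strong transience of $p$ itself is not enough. The kernel in Theorem 2(3) has $\int_0^\infty tp_t(0)\,dt\le I(0)<\infty$ and violates all of (P1)–(P4). I do not settle (P4) for symmetric kernels.

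For $f\in H^1(\mathbb R^5)$ put
$$D(f)=\iint\frac{f(x)^2f(y)^2}{16\pi^2|x-y|}\,dx\,dy,\qquad \mathcal P_5=\sup_{\|f\|_2=1}\big[D(f)-\|\nabla f\|_2^2\big].$$

**Theorem 4 (the conjecture in [GHM, §1.9]).** If $p$ is simple random walk and $d\ge5$, then
$$\lim_{\kappa\to\infty}2d\kappa\,[\lambda_m(\kappa)-\rho\gamma]=\frac{\rho(1-\rho)\gamma^2}{G}G^*+\mathbf 1_{\{d=5\}}(2d)^5\Big[\frac{\rho(1-\rho)\gamma^2}{G}\,m\Big]^2\mathcal P_5 .$$

The proofs rest on an exponential martingale (Lemma 5) and a capacity bound for coalescing walks (Proposition 6).

## 2. Preliminaries

### Duality

We use the stationary voter model, defined for all real times, and put $\eta_s=\xi_{-s}$. In the graphical construction, each point $(x,r)$ has an ancestral *line*, a rate-one $p$-walk indexed by $s\ge r$. Lines coalesce on meeting, and the coalescence classes carry independent Bernoulli($\rho$) values of $\eta$. Let $N(S)$ be the number of classes meeting a finite set $S$.

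Let $X,X^1,X^2,\dots$ be independent walks from $0$ with generator $\kappa\Delta$. The Feynman–Kac formula reads
$$\mathbb E\,u(0,t)^m=\mathbb E\exp\Big(\gamma\sum_{j\le m}\int_0^t\eta_s(X^j_s)\,ds\Big).$$
Displaying the dependence on $\gamma$, Jensen's inequality gives
$$\lambda_1(\kappa;\gamma)\le\lambda_m(\kappa;\gamma)\le\lambda_1(\kappa;m\gamma)/m,\tag{1}$$
with equality on the right when $\kappa=0$.

Let $\Pi$ consist of the points $(X_s,s)$, where $s$ runs through an independent rate-$\gamma$ Poisson process on $[0,t]$. Computing $\mathbb P(\eta=1\text{ on }\Pi)$ in two ways gives
$$\mathbb E\,u(0,t)=e^{\gamma t}\,\mathbb E\rho^{N(\Pi)}.\tag{2}$$

Lines from points $z_1,\dots,z_n$ can be built *sequentially*. Take independent walks $Y^k$ started at $z_k$. Line $k$ follows $Y^k$ until the first time $\tau_k$ that it meets one of lines $1,\dots,k-1$, and then follows that line. Thus $N=\#\{k:\tau_k=\infty\}$.

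### Energy

Tonelli's theorem and Plancherel's identity give
$$\int_0^\infty K(0,t)\,dt=\frac12\Big\|\int_0^\infty p_r\,dr\Big\|_2^2=\frac12I(0).\tag{3}$$
For the second equality, insert $e^{-\delta r}$ and use monotone convergence.

If $G=\infty$, all lines coalesce, so $\lambda_m=\gamma$. Also $\mathfrak c\equiv0$ and $I(0)=\infty$, so Theorem 1 holds. **From now on $G<\infty$.** Note that $G\ge1$.

We have $p_{t+u}\ge e^{-u}p_t$ and
$$\sup_xp_t(x)\le\pi_t:=\int e^{-ta}d\theta,\qquad\int_0^\infty\pi_t\,dt=G,\qquad\int_0^\infty t\pi_t\,dt=G^*.$$
Moreover $K(\cdot,t)=p_t*g$, where $g=\frac12\int_0^\infty\bar p_r\,dr$ is $\bar p$-superharmonic. By irreducibility there are constants $c_y>0$ such that
$$K(x+y,t+u)\ge c_yK(x,t)\qquad(t\ge0,\ 0\le u\le1).\tag{4}$$

For a finite measure $\mu$ on $\mathbb Z^d\times[0,\infty)$, put
$$h^\mu_s(y)=\int_{r\le s}p_{s-r}(y-x)\,\mu(dx,dr),\qquad \mathcal E(\mu)=\int_0^\infty\|h_s^\mu\|_2^2\,ds=\iint K(z'-z)\,\mu(dz)\mu(dz').$$
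Then $\sqrt{\mathcal E}$ is monotone, translation invariant and subadditive. If $\mu(dx,ds)=\mu_s(x)\,ds$, Young's inequality at each frequency gives
$$\mathcal E(\mu)\le G^*\int\|\mu_s\|_1^2\,ds.\tag{5}$$

Let $\nu_S$ be $\operatorname{Cap}S$ times a minimizer in the definition of capacity. The first-order conditions say that $K*\nu_S\ge1$ on $S$, with equality on the support of $\nu_S$. Hence
$$|\nu_S|=\mathcal E(\nu_S)=\operatorname{Cap}S,\qquad \nu_S(z)\le1/K(0,0)=2/G\le2.\tag{6}$$

### An exponential martingale

Let $c(y,\zeta)=\sum_zp(z)|\zeta(y+z)-\zeta(y)|\le1$ be the flip rate at $y$.

**Lemma 5.** Let $F=\int_0^tf_s(\eta_s)\,ds$, where $f$ is bounded and
$$|f_s(\zeta)-f_s(\zeta')|\le\sum_x\mu_s(x)|\zeta(x)-\zeta'(x)|,\qquad\|\mu_s\|_1\le M.$$
Set $\mu_s=0$ for $s>t$. Then $\mathbb E e^{F-\mathbb EF-A}=1$, where
$$A=\int_0^\infty\sum_yc(y,\eta_s)\big(e^{J_s(y)}-1-J_s(y)\big)ds$$
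and $|J_s(y)|\le h_s^\mu(y)$. Equality holds in the last bound if $f_s(\zeta)=\sum_x\mu_s(x)\zeta(x)$. In particular,
$$\log\mathbb Ee^{F-\mathbb EF}\le\tfrac12e^{MG}\mathcal E(\mu).\tag{7}$$

*Proof.* Put $U_s(\zeta)=\mathbb E[\int_0^{s\wedge t}f_r(\eta_r)dr\mid\eta_s=\zeta]$. The value $\eta_r(x)$ equals the value of $\eta_s$ at the position of the line from $(x,r)$. So flipping $\zeta(y)$ changes $U_s$ by an amount $J_s(y)$ with the stated bound, and with equality in the linear case. Also $\|h^\mu_s\|_1\le Mt$ and $h^\mu\le MG$.

Fix $T>t$. As $s$ decreases from $T$ to $0$, the process $\int_{s\wedge t}^tf_r(\eta_r)dr+U_s(\eta_s)$ is a martingale. Its possible jumps are summable, so by Dynkin's formula it is the compensated sum of its jumps. The associated exponential martingale is bounded, and hence
$$\mathbb Ee^{F-U_T(\eta_T)-A_T}=1,$$
where $A_T$ is the part of $A$ over $[0,T]$.

Let $L(\zeta)=\sum_yh^\mu_T(y)\zeta(y)$. Both $L+U_T$ and $L-U_T$ are increasing, and the equilibrium has positive correlations [GHM, §1.2]. Therefore $\operatorname{Var}U_T\le\operatorname{Var}L$. The latter tends to $0$ as $T\to\infty$, because $\|h^\mu_T\|_1\le Mt$, $\|h^\mu_T\|_\infty\to0$, and the covariance $\rho(1-\rho)g(x-y)/g(0)$ vanishes at infinity.

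Bounded convergence proves the identity. Then (7) follows from $e^J-1-J\le\frac12J^2e^{|J|}$. ∎

## 3. Small capacity forces coalescence

**Proposition 6.** There is an absolute constant $C$ such that, for every kernel and every set $S$ of $n$ space-time points,
$$\mathbb EN(S)\le C\,n^{3/4}(G\operatorname{Cap}S)^{1/4}.$$

We truncate the equilibrium potential, an idea from the theory of removable singularities [BP]. To do this for arbitrary jumps, we need a discrete counterpart of the square-root inequality of Lions and Villani [LV]. Write
$$\nabla_zU(x)=U(x+z)-U(x),\qquad BU=\sum_z\bar p(z)\nabla_zU,\qquad\Gamma_U=\sum_z\bar p(z)(\nabla_z\sqrt U)^2 .$$

**Lemma 7.** If $0\le U\in\ell^2(\mathbb Z^d)$, then $\|\Gamma_U\|_2\le5\|BU\|_2$.

*Proof.* Write the values of $\sqrt U$ at $x,\ x+z,\ x+z',\ x+z+z'$ as
$$w_0+\epsilon_1w_1+\epsilon_2w_2+\epsilon_1\epsilon_2w_3,\qquad\epsilon_i=\pm1,$$
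where $\epsilon_1,\epsilon_2$ correspond to $z,z'$. Put $\alpha=w_0w_3$ and $\beta=w_1w_2$.

Let $\langle\cdot\rangle$ denote summation over $x,z,z'$ with weight $\bar p(z)\bar p(z')$. It is invariant under the symmetries of the square. All sums below converge absolutely because $\sqrt U\in\ell^4$. Averaging over the symmetries gives
$$\begin{aligned}
\|\Gamma_U\|_2^2&=\big\langle(\nabla_z\sqrt U)^2(\nabla_{z'}\sqrt U)^2\big\rangle=16\langle(w_1^2+w_3^2)(w_2^2+w_3^2)\rangle,\\
(BU,\Gamma_U)&=-\tfrac12\big\langle\nabla_zU\;\nabla_z[(\nabla_{z'}\sqrt U)^2]\big\rangle=-16\langle2\alpha\beta+w_3^2(w_1^2+w_2^2)\rangle,\\
\|BU\|_2^2&=\tfrac14\langle(\nabla_z\nabla_{z'}U)^2\rangle=16\langle(\alpha+\beta)^2\rangle .
\end{aligned}$$
Hence $\|\Gamma_U\|_2^2-3(BU,\Gamma_U)=16\langle Q\rangle$, where
$$Q=\beta^2+6\alpha\beta+w_3^2(4w_1^2+4w_2^2+w_3^2).$$

We claim that $Q\le9(\alpha+\beta)^2$. The corner values are nonnegative, so $|w_i|\le w_0$. Thus $Q\le\beta^2+6\alpha\beta+9\alpha^2$, which proves the claim if $\alpha\beta\ge0$.

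If $\alpha\beta<0$, one corner has value $w_0-|w_1|-|w_2|-|w_3|\ge0$. Then $Q\le\beta^2+6\alpha\beta+4\alpha^2$, and the claim follows from $5\alpha^2+12\alpha\beta+8\beta^2\ge0$.

Therefore $\|\Gamma_U\|_2^2\le3\|BU\|_2\|\Gamma_U\|_2+9\|BU\|_2^2$, which implies the lemma. ∎

In the rest of this section, $\|\cdot\|$ is the space-time $L^2$ norm.

**Lemma 8.** There is a function $b\ge0$ with $\|b\|\le164\sqrt{\operatorname{Cap}S}$ such that a $p$-walk $Y$ started at any $(x,r)\in S$ satisfies
$$\mathbb P\Big(\int_r^\infty b_s(Y_s)\,ds<\delta\Big)\le\delta\qquad\text{for all }\delta>0.$$

*Proof.* Let $\mathcal A$ be the generator of $Y$. Put $f=2h^{\nu_S}$ and $U_s=\int_s^Te^{(t-s)\mathcal A}f_t\,dt$ for $0\le s\le T$. As $T\to\infty$, $U$ increases to $2K*\nu_S$. Fix $T$ so that $U\ge1$ on $S$.

We have $|\widehat{BU_s}|\le\int_s^Tae^{-(t-s)a}|\hat f_t|\,dt$. Young's inequality gives
$$\|BU\|\le\|f\|=2\sqrt{\operatorname{Cap}S}.$$

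Let $\Phi(y)=(1-y)_+^2$. For $0\le y\le y'$, one checks separately for $y'\le1$ and $y'>1$ that
$$(y'\wedge1-y\wedge1)(\sqrt{y'}+\sqrt y)\le4(\sqrt{y'}-\sqrt y).$$
By convexity, for all $y,y'\ge0$,
$$\Phi(y')-\Phi(y)-\Phi'(y)(y'-y)\le(\Phi'(y')-\Phi'(y))(y'-y)\le8(\sqrt{y'}-\sqrt y)^2 .$$
Since $(\partial_s+\mathcal A)U=-f$ and $p\le2\bar p$, it follows that
$$(\partial_s+\mathcal A)\Phi(U)\le b:=2f+16\Gamma_U\qquad\text{on }[0,T].$$
Set $b=0$ after time $T$. Lemma 7 gives $\|b\|\le82\|f\|$.

The process $\Phi(U_s(Y_s))-\int_r^sb_t(Y_t)\,dt$ is a bounded supermartingale starting at $0$. Also $\Phi\ge0$ and $\Phi(U_T)=1$. Stopping at $T$, or earlier if the integral reaches $\delta$, gives the claim. ∎

**Lemma 9.** In the sequential construction from $S$, let $H_s(y)=\sum_k\mathbb P(\tau_k=\infty,\,Y_s^k=y)$, counting each walk from its starting time. Then $\|H\|^2\le3Gn$.

*Proof.* For paths $\omega,\omega'$, let $\ell(\omega,\omega')$ be the total time during which they coincide. Let $\sigma_k(\omega)$ be the probability that lines $1,\dots,k-1$ all avoid $\omega$. Put
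$$Q_k(d\omega)=\mathbb P(\tau_k=\infty,\,Y^k\in d\omega)=\sigma_k(\omega)\,\mathbb P(Y^k\in d\omega).$$
Then $\|H\|^2=\sum_{j,k}\iint\ell\,dQ_j\,dQ_k$. The diagonal terms contribute at most $Gn$.

Fix $k$ and a deterministic path $\omega$. For $j<k$, let $F_j$ be the event that $Y^j$ meets $\omega$ strictly before $\tau_j$. The strong Markov property at the first meeting, together with $\int\pi_t\,dt=G$, gives
$$\int\ell(\omega,\cdot)\,dQ_j\le G\,\mathbb P(F_j).$$

Condition on lines $1,\dots,j$, which determine $F_j$, and resample the arrows along these lines. This produces a graphical construction independent of them. Its lines $j+1,\dots,k-1$ agree with the original ones until they hit the original lines $1,\dots,j$. They all avoid $\omega$ with probability at least $\sigma_k(\omega)$, and in that case none of $F_{j+1},\dots,F_{k-1}$ occurs. Therefore
$$\sigma_k(\omega)\sum_{j<k}\mathbb P(F_j)\le\sum_{j<k}\mathbb P\big(F_j\cap F_{j+1}^c\cap\dots\cap F_{k-1}^c\big)\le1.$$
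Integrating over the law of $Y^k$ gives $\sum_{j<k}\iint\ell\,dQ_j\,dQ_k\le G$. Now sum over $k$. ∎

*Proof of Proposition 6.* By Lemmas 8 and 9,
$$\delta(\mathbb EN-\delta n)\le\sum_k\mathbb E\Big[\int b_s(Y^k_s)\,ds;\ \tau_k=\infty\Big]=(H,b)\le164\sqrt{3Gn\operatorname{Cap}S}.$$
Take $\delta=\mathbb EN/(2n)$. ∎

## 4. Proof of Theorem 1

By (1), it suffices to treat $m=1$.

### Positive capacity implies $\lambda_1<\gamma$

Suppose $\varepsilon>0$ and $c_0:=\mathfrak c(\varepsilon)>0$. Cut $[0,n]$ into blocks of integer length $L$. Given $X$, define an $\varepsilon$-Lipschitz path $\varphi$ starting at $0$ as follows. During block $i$, it moves straight towards $X_{(i+1)L}$ at speed $\varepsilon$, and stops if it arrives. Put
$$W_i=|X_{iL}-\varphi_{iL}|,\qquad D_i=\sup_{s\le L}|X_{iL+s}-X_{iL}|.$$
Then $W_{i+1}\le(W_i+D_i-\varepsilon L)_+$. Call block $i$ *bad* if $W_i+D_i>\varepsilon L$. Summing the recursion gives
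$$\varepsilon L\cdot\#\{\text{bad blocks}\}\le\sum_iD_i .$$
The $D_i$ are i.i.d., have exponential moments, and have mean $O(\sqrt L)$. Fix $L$ large. By Cramér's bound, the bad blocks have total length at most $c_0n/4$, except on an event of probability at most $e^{-\delta n}$, where $\delta>0$.

Fix $X$ outside this event. Let $\nu_j$ be the weights of $\nu_S$ for $S=\{(\lfloor\varphi_j\rfloor,j):j<n\}$. Define $\mu_s=\nu_{\lfloor s\rfloor}\delta_{X_s}$ on good blocks, and $\mu_s=0$ elsewhere. By (6), $\|\mu_s\|_1\le2$ and $|\mu|\ge c_0n/2$.

On good blocks, $X_s-\lfloor\varphi_{\lfloor s\rfloor}\rfloor$ lies in the lattice ball $V$ of radius $2\varepsilon L+\sqrt d$. So $\mu$ is dominated by the superposition of the translates of $\nu_S$ by $V\times[0,1]$. Consequently
$$\mathcal E(\mu)\le|V|^2\mathcal E(\nu_S)\le2|V|^2n.$$

For $0<\beta\le\min(1,\gamma/2)$, we have $\gamma\int_0^n\eta_s(X_s)\,ds\le\gamma n-\beta\int(1-\eta)\,d\mu$. By (7),
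$$\mathbb E\,u(0,n)\le e^{\gamma n}\Big[e^{-\delta n}+\exp\big(-\tfrac12\beta(1-\rho)c_0n+e^{2G}|V|^2\beta^2n\big)\Big].$$
A small $\beta$ gives $\lambda_1(\kappa)<\gamma$. If $\kappa=0$ and $\mathfrak c(0)>0$, the same argument applies with $\varphi=0$ and no bad blocks.

### Zero capacity implies $\lambda_1=\gamma$

We prove that, for a constant $C=C(d)$,
$$\varepsilon>0,\quad\mathfrak c(\varepsilon)=0,\quad\kappa\ge C\varepsilon\quad\Longrightarrow\quad\lambda_1(\kappa)\ge\gamma-C\varepsilon^2/\kappa.\tag{8}$$

Nonempty sets have capacity at least $2/G$. Hence, along a sequence $n\to\infty$, there are $\varepsilon$-Lipschitz paths $\varphi=\varphi^{(n)}$ whose sets $S_n$ have capacity $o(n)$. We may assume $\lfloor\varphi_0\rfloor=0$. Proposition 6 gives $\mathbb EN(S_n)=o(n)$.

Put $L=\kappa/\varepsilon^2$ and $M=\varepsilon L=\sqrt{\kappa L}$. If $M\ge C$, the invariance principle gives $c_1=c_1(d)>0$ with the following property. Started within distance $2M$ of a point $y$, the walk $X$ stays within $3M$ of $y$ for time $L$, and ends within $M$ of $y$, with probability at least $c_1$. Applying this successively with $y=\varphi_{iL}$ yields
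$$\mathbb P\big(|X_s-\varphi_s|\le4M\text{ for all }s\le n\big)\ge c_1^{\,n/L+1}.$$

Fix such a path $X$ and an integer $l$. Let
$$F=\{y\in\mathbb Z^d:|y|\le4M+\varepsilon+\sqrt d\}\times\{0,1/l,\dots,1\}.$$
The line from a point of $\Pi$ passes through $S_n+F$ unless it jumps within time $1/l$. Since $N$ is subadditive and its law is translation invariant,
$$\mathbb E[N(\Pi)\mid X]\le|F|\,\mathbb EN(S_n)+\gamma n/l.$$
By (2) and Jensen's inequality, $\lambda_1\ge\gamma+L^{-1}\log c_1+(\gamma/l)\log\rho$. Letting $l\to\infty$ proves (8).

If $\mathfrak c$ vanishes on $(0,\infty)$, letting $\varepsilon\downarrow0$ in (8) gives $\lambda_1(\kappa)=\gamma$ for all $\kappa>0$. If $\mathfrak c(0)=0$, the same argument with $X=\varphi=0$ gives $\lambda_1(0)=\gamma$.

### Comparison with $I(v)$

The uniform measure on a path shows that
$$\sup_{\varphi\ \varepsilon\text{-Lipschitz}}\ \sum_{j\ge0}K(\lfloor\varphi_j\rfloor-\lfloor\varphi_0\rfloor,j)<\infty\quad\Longrightarrow\quad\mathfrak c(\varepsilon)>0.\tag{9}$$
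By (3) and (4), $I(0)<\infty$ therefore implies $\mathfrak c(0)>0$. The next lemma gives the converse and completes the proof of Theorem 1. (The square-summability of the Green function in (3) is also the criterion for two independent paths to intersect finitely often [LPS].)

**Lemma 10.** If $|v|\le\varepsilon$, then $\mathfrak c(\varepsilon)\le C/I(v)$, where $C$ depends only on $p$ and $\varepsilon$.

*Proof.* Put $z_j=(\lfloor vj\rfloor,j)$, $S=\{z_0,\dots,z_{n-1}\}$ and $\Sigma_n=\sum_{0\le j<n}K(z_j)$. By (4), $K(z_j-z_i)$ is comparable to $K(z_{|j-i|})$.

Let $\mu$ be counting measure on $z_0,\dots,z_{2n-1}$. Then $K*\mu\ge c\Sigma_n$ on $S$. Splitting $\mu$ into two halves gives $\mathcal E(\mu)\le Cn\Sigma_n$. By Cauchy–Schwarz for the energy,
$$c\Sigma_n\operatorname{Cap}S\le\int K*\mu\,d\nu_S\le(Cn\Sigma_n\operatorname{Cap}S)^{1/2}.$$
Hence $\mathfrak c(\varepsilon)\le C/\Sigma_\infty$.

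Now let $H(y)=\int_0^\infty e^{-\delta r}p_r(y+\lfloor vr\rfloor)\,dr$. Expanding the square and using (4),
$$\|H\|_2^2\le2\sum_{y\in\{0,1\}^d}\int_0^\infty K(\lfloor vt\rfloor+y,t)\,dt\le C\Sigma_\infty .$$
The transform $\hat H$ differs from $(\delta+\psi+iv\cdot\theta)^{-1}$ by at most $C|\theta|/a\le Ca^{-1/2}$. Letting $\delta\downarrow0$ gives $I(v)\le C(\Sigma_\infty+G)$. Finally, $G\le2\Sigma_\infty$. ∎

## 5. Proof of Theorem 2

**Part 1.** We have $\sup_xK(x,j)\le\int e^{-ja}(2a)^{-1}d\theta$, which is summable in $j$ if $G^*<\infty$. So (9) applies. If $I(0)=\infty$, then $\mathfrak c\equiv0$ by Lemma 10.

**Part 2.** Let $v$ be the mean. After permuting and reflecting coordinates, assume $v_1>0$. The norm
$$\|f\|_*=\sum_{n\in\mathbb Z}\ \sup_{x:\,x_1=n}|f(x)|$$
does not increase under convolution with a probability measure.

The $\bar p$-walk is the sum of an irreducible symmetric finite-range walk and an independent walk. For the finite-range walk, use the heat kernel bound $Ct^{-d/2}$ when $|n|\le t^{3/5}$, and Bernstein's inequality for the remaining mass. This gives $\|\bar p_t\|_*\le\min(1,Ct^{3/5-d/2})$. Thus $\|g\|_*<\infty$ when $d\ge4$.

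Fix $0<\varepsilon<v_1$, and let $Y$ be a $p$-walk from $0$. By the strong law there is an integer $L$ with
$$\mathbb P\big((Y_j)_1>\varepsilon j+1\text{ for all }j\ge L\big)\ge\tfrac12.$$
For an $\varepsilon$-Lipschitz $\varphi$, put $Z_j=\lfloor\varphi_j\rfloor-\lfloor\varphi_0\rfloor-Y_j$. After each visit of $(Z_j)_1$ to a given integer, with probability at least $1/2$ there is no visit $L$ or more steps later. The expected number of visits is therefore at most $2L$. The sum in (9) equals $\mathbb E\sum_jg(Z_j)\le2L\|g\|_*$. This proves the assertion for $d\ge4$.

With finite variance, $\psi=-iv\cdot\theta+O(|\theta|^2)$. If $d\le3$, this gives
$$I(0)\ge c\int\frac{d\theta}{(v\cdot\theta)^2+|\theta|^4}=\infty.$$
If $d=4$, it gives $I(v)=\infty$. Then $\mathfrak c(|v|)=0$, and (8) yields $\lambda_m\ge\gamma-C/\kappa$.

**Part 3.** For integers $r_k\ge4^k$, put
$$\Psi(\theta)=\sum_{j=1}^4(1-\cos\theta_j)+(1-e^{-i\theta_1})+\sum_{k\ge1}\frac{2^{-k}}{r_k}(1-e^{ir_k\theta_1}).$$
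Dividing by the total jump rate $Z\in[5,6]$ gives the exponent $\psi$ of an irreducible centred kernel.

For $0<\theta_1<1$, every term of
$$\operatorname{Im}\Psi=\sum_k2^{-k}\big(\sin\theta_1-r_k^{-1}\sin(r_k\theta_1)\big)$$
is nonnegative. The least $k$ with $4^k\sin\theta_1\ge2$ contributes at least $c\theta_1^{3/2}$. Hence $|\psi|^2\ge c(|\theta_1|^3+|\theta|^4)$. Integrating first in $\theta_1$,
$$I(0)\le C\int_{[-\pi,\pi]^3}|\theta'|^{-8/3}d\theta'<\infty.$$

Choose the $r_k$ inductively. The truncation $\Psi_k$, which keeps the first $k$ terms of the last sum, has finite range and drift $v_k=(-2^{-k},0,0,0)$. Thus $\int|\Psi_k+iv_k\cdot\theta|^{-2}d\theta=\infty$. Pick $\delta_k>0$ with
$$\int(|\Psi_k+iv_k\cdot\theta|+\delta_k)^{-2}d\theta\ge k,$$
and require $r_j\ge2/\delta_k$ for all $j>k$. Then $|\Psi-\Psi_k|\le\delta_k$, so $I(v_k/Z)\ge k$. By Lemma 10, $\mathfrak c(\varepsilon)=0$ for every $\varepsilon>0$. Theorem 1 finishes the proof. ∎

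## 6. Proof of Theorem 3

As in [GHM], we use a block estimate for the coalescing walks. Let $N_L$ be the number of distinct positions at time $L$ of the lines released from $\Pi$ during $[0,L]$. Put
$$\Lambda_L(\kappa)=\gamma+L^{-1}\log\mathbb E\rho^{N_L}.$$
This equals $L^{-1}\log\mathbb Eu(0,L)$ for the Bernoulli initial law, so $\Lambda_L(0)\to\lambda_1(0)$. We claim that
$$\limsup_{L\to\infty}\ \sup_{\kappa\ge0}\,[\lambda_1(\kappa)-\Lambda_L(\kappa)]\le0.\tag{10}$$

Cut $[0,t]$ into blocks of integer length $L$. Order the points $z_k$ of $\Pi$ by decreasing time and use the sequential construction. Let $R$ count the $k$ for which $\tau_k$ is finite but later than the end of the block containing $z_k$. Then $N(\Pi)+R$ is a sum of $t/L$ independent copies of $N_L$.

For conjugate exponents $q,q'$, Hölder's inequality and $\rho^q\le\rho$ give
$$\mathbb E\rho^{N(\Pi)}\le(\mathbb E\rho^{N_L})^{t/(qL)}(\mathbb E\rho^{-q'R})^{1/q'}.$$
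Since $q$ can be arbitrarily close to $1$, it suffices to show, for every $c>0$, that $t^{-1}\log\mathbb Ee^{cR}\to0$ as $L\to\infty$, uniformly in $\kappa$ and $t\in L\mathbb N$.

Condition on $\Pi$, and let $i_k$ be the integer part of the time of $z_k$. Given integers $M,l$, call $z_k$ *exceptional* if its unit time interval contains more than $M$ points, or if it lies in the last $l$ time units of its block. Let $R'$ be the contribution of the other points to $R$.

Let $V_{j,i}$ be one plus the number of jumps of $Y^j$ in $[i,i+1]$. For $i>i_k$, the walk $Y^k$ visits a given site during $[i,i+1]$ with probability at most $e\pi_{i-i_k}$. Indeed, after a visit it stays until time $i+1$ with probability at least $1/e$. So, given $Y^1,\dots,Y^{k-1}$, a nonexceptional $k$ contributes to $R'$ with probability at most
$$b_k=e\sum_{j<k}\ \sum_{i\ge\max(i_j,\,i_k+l)}V_{j,i}\,\pi_{i-i_k}.$$
Summing over nonexceptional $k$,
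$$\sum_kb_k\le eM\sum_j\sum_{i\ge0}w_iV_{j,i_j+i},\qquad w_i=\sum_{n\ge\max(i,l)}\pi_n .$$
Since $G^*<\infty$, we have $\sum_iw_i\to0$ as $l\to\infty$.

Successive conditioning gives $\mathbb E[\exp(2cR'-e^{2c}\sum b_k)\mid\Pi]\le1$. The variables $V_{j,i}-1$ are independent Poisson variables with means at most $1$. By Cauchy–Schwarz, for any $\delta>0$ and $l\ge l(c,M,\delta)$,
$$\mathbb E[e^{cR'}\mid\Pi]\le\mathbb E\big[\exp\big(e^{2c}\textstyle\sum b_k\big)\bigm|\Pi\big]^{1/2}\le e^{\delta|\Pi|}.$$
Thus, with $P$ a Poisson($\gamma$) variable,
$$\frac1t\log\mathbb Ee^{cR}\le\log\mathbb Ee^{(\delta+c\mathbf 1\{P>M\})P}+\frac lL\log\mathbb Ee^{(c+\delta)P}.$$
Choose $\delta$ small, and then $M$, $l$ and $L$ large, in that order. This proves (10).

**(P1) and (P2).** For fixed $L$, $\Lambda_L(\kappa)\to\Lambda_L(0)$ as $\kappa\to0$. As $\kappa\to\infty$, the mutual distances between the points of $\Pi$ in $[0,L]$ diverge in probability. With probability tending to one, no coalescence then occurs by time $L$, so $\Lambda_L(\kappa)\to\rho\gamma$. Together with (10) and (1), this proves the required upper bounds. The lower bounds are $\lambda_m\ge\rho\gamma$ and $\lambda_m(\kappa)\ge\lambda_m(0)-2d\kappa$; the latter follows by forbidding the walks $X^j$ to jump.

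**(P3).** The function $\ell(\beta)=\lambda_1(0;\beta)$ is convex and vanishes at $0$. By [GHM], (5) and (7),
$$\rho\beta<\ell(\beta)\le\rho\beta+\tfrac12e^{\beta G}G^*\beta^2\qquad(\beta>0).$$
So $\ell$ is not linear on $[0,2\gamma]$, and $\lambda_2(0)=\ell(2\gamma)/2>\lambda_1(0)$. By (P1), $\lambda_2(\kappa)>\lambda_1(\kappa)$ for small $\kappa$. Convexity of $m\mapsto m\lambda_m$, which vanishes at $m=0$, gives all the other strict inequalities. ∎

## 7. Proof of Theorem 4

Now $\psi=a\sim|\theta|^2/(2d)$. Put $k=2d\kappa$, so that $\mathbb Ee^{i\theta\cdot X_s}=e^{-ksa}$. Let
$$\mu_s=\mathbf 1_{\{s\le t\}}\sum_{j\le m}\delta_{X^j_s},\qquad h=h^\mu,\qquad\mathcal E=\mathcal E(\mu).$$
Since $|\hat h_s|\le m/a$, we have $\|h_s\|_2^2\le m^2G^*$.

For a path functional $W$, write
$$\overline\Lambda(W)=\limsup_{k\to\infty}\limsup_{t\to\infty}\frac kt\log\mathbb Ee^W,$$
and define $\underline\Lambda$ with lower limits. Put
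$$\alpha_0=\rho(1-\rho)\gamma^2/G,\qquad P(\alpha)=\mathbf 1_{\{d=5\}}\,m^3\alpha^2(2d)^5\mathcal P_5 .$$

We use one further published result, Mansmann's theorem on the mean-field polaron ([Ma]; see also [CR, §1]). After Brownian scaling, it states that for Brownian motion $\omega$ in $\mathbb R^5$ with generator $\sigma\Delta$, and for $b>0$,
$$\lim_{T\to\infty}\frac1T\log\mathbb E\exp\Big(\frac bT\int_0^T\!\!\int_0^T\frac{dr\,ds}{16\pi^2|\omega_s-\omega_r|}\Big)=\sup_{\|f\|_2=1}\big[bD(f)-\sigma\|\nabla f\|_2^2\big]=\frac{b^2}{\sigma}\mathcal P_5.\tag{11}$$

### Step 1: integrating out the voter model

Condition on the walks. Let $F_\beta=\beta\int(\eta-\rho)\,d\mu$, with compensator $A_\beta$ from Lemma 5. The mean flip rate is $\bar c=2\rho(1-\rho)/G$, since $1/G$ is the escape probability of simple random walk. Put
$$\mathcal R=\int_0^\infty\|h_s\|_2^3\,ds,\qquad Z=\int_0^\infty\sum_yh_s(y)^2\big(c(y,\eta_s)-\bar c\big)ds.$$
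Taylor's formula gives $A_\beta=\frac12\beta^2(\bar c\,\mathcal E+Z)+O(\mathcal R)$.

The integrand of $Z$ satisfies the hypothesis of Lemma 5 with weights of total mass $2\|h_s\|_2^2$. Apply (7) and (5) on finite time intervals and pass to the limit. For every real $b$, this gives
$$\log\mathbb Ee^{bZ}\le C\int\|h_s\|_2^4\,ds\le C\mathcal R.$$
Hence $\log\mathbb Ee^{bA_\beta}\le\frac12b\beta^2\bar c\,\mathcal E+C\mathcal R$, with $C$ independent of $t$ and of the paths.

Since $\mathbb Ee^{F_\beta-A_\beta}=1$, Hölder's inequality gives
$$\big(\mathbb Ee^{-q'A_{\gamma/q}}\big)^{-q/q'}\le\mathbb Ee^{F_\gamma}\le\big(\mathbb Ee^{q'A_{q\gamma}/q}\big)^{1/q'}.$$
Therefore
$$\alpha_0\mathcal E/q-C_q\mathcal R\le\log\mathbb E[e^{F_\gamma}\mid X^1,\dots,X^m]\le q\alpha_0\mathcal E+C_q\mathcal R .$$

Also $\mathcal R\le\delta\mathcal E+C\mathcal T$, where $\mathcal T=\int_0^\infty\mathbf 1\{\|h_s\|_2>\delta\}\,ds$. Since $m(\lambda_m-\rho\gamma)=\lim t^{-1}\log\mathbb Ee^{F_\gamma}$, it suffices to prove, for all $\alpha,\delta>0$ and $b\in\mathbb R$, that
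$$\overline\Lambda(\alpha\mathcal E+b\mathcal T)=\underline\Lambda(\alpha\mathcal E+b\mathcal T)=m\alpha G^*+P(\alpha).\tag{12}$$

### Step 2: the term $\mathcal T$ is negligible

Choose $L$ with $m^2\int e^{-2La}a^{-2}d\theta\le\delta^2/4$. The part of $h_s$ released before time $s-L$ then has norm at most $\delta/2$. The rest is bounded by $e^L\sum_jp_L*\ell_s^j$, where $\ell^j_s$ is the occupation measure of $X^j$ during $[s-L,s]\cap[0,t]$. With $\delta'=\delta e^{-L}/(2m)$, we obtain
$$\mathcal T\le2L+\sum_j\int_L^t\mathbf 1\{\|\ell_s^j\|_2>\delta'\}\,ds.$$
Since
$$\mathbb E\|\ell^j_s\|_2^4\le L\,\mathbb E\|\ell^j_s\|_3^3\le6L^2(G/k)^2,$$
each indicator has mean $O(k^{-2})$. Indicators at times spaced by $L$ are independent. Jensen's inequality over $s\bmod L$ gives
$$\mathbb Ee^{|b|\mathcal T}\le e^{2|b|L}(1+Ck^{-2})^{mt/L}.$$
Thus $\overline\Lambda(b\mathcal T)\le0$ for all real $b$.

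### Step 3: high frequencies

Put $\phi_s=\sum_je^{i\theta\cdot X^j_s}$. Then $\mathcal E=\int\mathcal E_\theta\,d\theta$, where
$$\mathcal E_\theta=\int_0^\infty|\hat h_s|^2ds=\frac1a\operatorname{Re}\iint_{0<r<s<t}e^{-(s-r)a}\phi_s\overline{\phi_r}\,dr\,ds.$$
For $R\ge1$, split $\mathcal E=\mathcal E^<+\mathcal E^>$ at $|\theta|=R/k$. Write $\int_<$ and $\int_>$ for the corresponding integrals.

We estimate the Doob martingale of $\mathcal E^>$ in the filtration of the walks. A similar device is used for Brownian polaron functionals in [BT]. Conditioned on the walks up to time $u$, the region $r<u<s$ contributes to $\mathcal E_\theta$ the amount
$$\frac1a\operatorname{Re}\big(\phi_u\overline{\hat h_u}\big)\int_0^{t-u}e^{-(1+k)aw}\,dw.$$
One jump of a walk changes this by at most $|\theta||\hat h_u|/(ka^2)$. In the region $u<r<s$, only the terms involving two different walks change, by at most $2m|\theta|/(k^2a^3)$ in total. The contribution of $r<s<u$ is continuous in $u$.

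For $d\ge5$ and large $k$, we have $\int_>|\theta|^{-6}d\theta\le Ck/R$ and $\int_>|\theta|^{-5}d\theta\le C\log k$. By Cauchy–Schwarz, every possible jump $J$ of the martingale satisfies
$$J^2\le\frac C{kR}\int_>|\hat h_u|^2d\theta+\frac C{k^3},$$
with $C$ independent of $R$. In particular $|J|=O(k^{-1/2})$. The total jump rate is $mk$. For fixed real $\beta$ and large $k$, the exponential supermartingale therefore gives
$$\mathbb E\exp\Big(\beta(\mathcal E^>-\mathbb E\mathcal E^>)-C\beta^2\big(\mathcal E^>/R+t/k^2\big)\Big)\le1.$$

The cross terms in $\mathbb E\mathcal E^>$ stay bounded as $t\to\infty$, so
$$\frac{\mathbb E\mathcal E^>}{t}\longrightarrow\frac m{1+k}\int_>a^{-2}d\theta.$$
Given a real $\alpha$ and large $R$, choose $\beta$ with $\beta-C\beta^2/R=\alpha$ and $\beta\to\alpha$ as $R\to\infty$. We obtain
$$\limsup_{R\to\infty}\overline\Lambda(\alpha\mathcal E^>)\le m\alpha G^*\qquad\text{for every }\alpha\in\mathbb R.\tag{13}$$

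### Step 4: low frequencies

We show that, for $\alpha>0$,
$$\overline\Lambda(\alpha\mathcal E^<)\le P(\alpha),\qquad\liminf_{R\to\infty}\underline\Lambda(\alpha\mathcal E^<)\ge P(\alpha).\tag{14}$$
If $d\ge6$, this follows from $0\le\mathcal E^<\le m^2t\int_<a^{-2}d\theta=O(t/k^2)$. Let $d=5$.

*Upper bound.* By Cauchy–Schwarz, $\mathcal E^<$ is at most $m$ times the sum of the $m$ independent one-walk energies. So it suffices to take $m=1$.

Cut $[0,t]$ into blocks of length $\tau=Tk$, the last possibly shorter. Let $\tilde\phi$ be the block average of $\phi$. The primitive $\Psi$ of $\phi-\tilde\phi$ is bounded by $2\tau$ and vanishes outside $[0,t]$. Integration by parts gives
$$\hat h_s=\int_0^se^{-(s-r)a}\tilde\phi_r\,dr+\Psi_s-a\int_0^se^{-(s-r)a}\Psi_r\,dr,$$
where $\tilde\phi=0$ after time $t$. By Young's inequality,
$$\mathcal E_\theta\le a^{-2}\int_0^t|\tilde\phi_s|^2ds+8\tau t/a+16\tau^2t.$$
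The last two terms integrate to $O(t/k^2)$ over $|\theta|\le R/k$.

The first term integrates, up to a remainder bounded in $t$, to a sum of $\lfloor t/\tau\rfloor$ independent copies of
$$V_k=T\int_{|\zeta|\le R}\big(k^2a(\zeta/k)\big)^{-2}\Big|\frac1T\int_0^Te^{i\zeta\cdot X_{ks}/k}ds\Big|^2\frac{d\zeta}{(2\pi)^5}.$$
These variables are bounded uniformly in $k$. By Donsker's theorem, $X_{k\cdot}/k$ converges to Brownian motion $\omega$ with generator $\Delta/(2d)$. The inverse Fourier transform of $|\zeta|^{-4}$ in $\mathbb R^5$ is $(16\pi^2|x|)^{-1}$. Thus $V_k$ converges in law to a variable bounded by
$$\frac{(2d)^2}T\int_0^T\!\!\int_0^T\frac{dr\,ds}{16\pi^2|\omega_s-\omega_r|}.$$
Now $\overline\Lambda(\alpha\mathcal E^<)\le T^{-1}\lim_k\log\mathbb Ee^{\alpha V_k}$. Let $T\to\infty$ and apply (11).

*Lower bound.* Take $f\in C_c^\infty(\mathbb R^5)$ with $\|f\|_2=1$. Let $f_k$ be the $\ell^2$-normalization of $x\mapsto f(x/k)$. Put
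$$\chi=\widehat{f_k^2},\qquad V(x)=\int_<e^{i\theta\cdot x}\,\overline\chi\,a^{-2}d\theta,\qquad D_k=\int_<|\chi|^2a^{-2}d\theta=\sum_xV(x)f_k(x)^2.$$
Integrate the inequality $|\hat h_s|^2\ge2m\operatorname{Re}(\hat h_s\overline\chi)/a-m^2|\chi|^2/a^2$ over $s\le t$ and over low frequencies. This gives
$$\mathcal E^<\ge2m\sum_j\int_0^tV(X_s^j)\,ds-m^2tD_k-o(t).$$
The error is at most $C\int_<a^{-2}\min(t,1/a)\,d\theta$, uniformly in the paths.

The Feynman–Kac and Rayleigh–Ritz formulas, with test function $f_k$ for each walk, yield
$$\liminf_{t\to\infty}\frac1t\log\mathbb Ee^{\alpha\mathcal E^<}\ge m^2\alpha D_k-mk\int a|\hat f_k|^2d\theta.$$
As $k\to\infty$ and then $R\to\infty$,
$$kD_k\to(2d)^2D(f),\qquad k^2\int a|\hat f_k|^2d\theta\to\frac{\|\nabla f\|_2^2}{2d}.$$
Optimizing over $f$ gives $P(\alpha)$, which proves (14).

### Step 5: conclusion

Let $W=\alpha\mathcal E+b\mathcal T$, and choose $q,r>1$ with $1/q+2/r=1$. Hölder's inequality and Step 2 give
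$$\overline\Lambda(W)\le\tfrac1q\overline\Lambda(q\alpha\mathcal E^<)+\tfrac1r\overline\Lambda(r\alpha\mathcal E^>),$$
$$\underline\Lambda(\alpha\mathcal E^</q)\le\tfrac1q\underline\Lambda(W)+\tfrac1r\overline\Lambda(-r\alpha\mathcal E^>/q).$$
Letting $R\to\infty$ and using (13) and (14),
$$m\alpha G^*+qP(\alpha/q)\le\underline\Lambda(W)\le\overline\Lambda(W)\le m\alpha G^*+P(q\alpha)/q.$$
Letting $q\downarrow1$ proves (12). Hence $k(\lambda_m-\rho\gamma)\to\alpha_0G^*+P(\alpha_0)/m$, which is Theorem 4. ∎
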